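\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fQ}{\mathbb F_Q}
\newcommand{\cfq}{\overline{\mathbb F}_q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bff}{\boldsymbol f}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The number of varieties over a finite field]{Estimates for the
number of smooth projective varieties over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the smooth projective varieties over $\fq$ of a fixed dimension
whose sectional genus is at most a fixed multiple of their degree. We show
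that those of degree at most $d$ form $(qd)^{O(d)}$ birational classes. In
particular, in every characteristic there are $(qy)^{O(y)}$ minimal
surfaces of general type over $\fq$ with $K^2\le y$. For $q\ge y$ this is
optimal up to the constant in the exponent. The proof reduces the count to
a count of curves, with a loss of $q^{O(d)}$. Consequently the question of
de Jong and Katz on exponential growth, which remains open for curves, has
the same answer in every dimension. We use a Bertini theorem with
multiplicities, valid over fields whose size is independent of $d$, and a
reconstruction of the variety from a single curve lying on it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\fq$ is a field with $q$ elements and $\cfq$ is an algebraic
closure of it. Varieties are geometrically integral, and curves are smooth
and projective. For a real number $G$, we write $N(q,G)$ for the number of
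isomorphism classes of curves over $\fq$ of genus $g$ with $3\le g\le G$.
For fixed $q$ one has
\begin{equation}\label{eq: curves}
G\ll\log N(q,G)\ll G\log G.
\end{equation}
The lower bound comes from hyperelliptic curves. The upper bound is due to
A.~J. de Jong and N. Katz \cite{dJK}, who asked whether $N(q,G)$ grows at
most exponentially in $G$. See \cite{LT} for a discussion and for the case
of abelian varieties, and \cite{SG} for an application to counting
lattices.

Here we study the same counting problem in dimension $n\ge2$. The basic
case is the number $S(q,y)$ of isomorphism classes of minimal surfaces of
general type over $\fq$ with $K^2\le y$. The usual way to bound a family
of varieties of degree at most $d$ is to pass to Chow forms or to project
onto hypersurfaces; compare the work of F. Catanese \cite{Catanese} on
complex surfaces. A hypersurface of dimension $n$ and degree $d$ has about
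$d^{n+1}/(n+1)!$ coefficients. When $q$ is so large that the projection
can be defined over $\fq$, this gives
\begin{equation}\label{eq: trivial}
\log S(q,y)\ll y^3\log q.
\end{equation}
We know of no better estimate in the literature. Products of curves only
give $\log S(q,y)\gg y\log q$. We shall prove that this lower bound is the
true order of magnitude for $q\ge y$, and that for smaller $q$ the only
remaining uncertainty is the one in \eqref{eq: curves}.

Our method is to attach to each variety a curve of genus $O(d)$, mapped to
$\Pp^n$, from which the variety can be recovered. To keep the loss
exponential in $d$, the curve must be defined over a field whose size does
not grow with $d$. Smooth linear sections need not exist over such a
field. We use instead the following statement (see Theorem
\ref{th: Bertini}).

\begin{theorem}\label{th: Bertini intro}
Let $X\subset\Pp^r$ be a smooth projective variety over $\fq$ of dimension
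$n\ge2$, degree $d$ and sectional genus $g_X$, and put $b:=2g_X-2+2d$.
There are $n$ hyperplanes defined over $\fq$ whose common intersection
with $X$ is transversal at no fewer than
$$d-\frac{2\big(nb+(n+1)d\big)}{q}$$
points of $X(\cfq)$.
\end{theorem}

The effective Bertini theorems of \cite{Ballico} and \cite{MPP} give
sections which are smooth everywhere. They place the singular sections in
a hypersurface, which in \cite{MPP} is defined by a resultant, and they
need $q$ to exceed its degree. We use a resultant of the same kind, but we
count its rational zeros with multiplicities, by a lemma from \cite{DKSS}.
Thus Theorem \ref{th: Bertini intro} is nontrivial as soon as $q$ is large
in terms of $n$ and $b/d$.

For an integer $\lambda\ge1$, let $B_{n,\lambda}(q,d)$ be the number of
$\fq$--birational classes of varieties having a polarization of type
$(n,\lambda)$ and degree at most $d$, as defined in Section
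\ref{subsec: pairs}. These include all smooth projective varieties of
dimension $n$, in any $\Pp^r$, with $\deg X\le d$ and
$b\le\lambda\deg X$. Our main estimate is the following (see Theorem
\ref{th: main}).

\begin{theorem}\label{th: main intro}
Let $Q$ be the least power of $q$ with $Q\ge4(n\lambda+n+1)$, and let
$c:=n\big(16n(\lambda+1)+1\big)^n$. Then
$$B_{n,\lambda}(q,d)\le Q^{(4n+13)cd}\,N(Q,cd).$$
In particular, $\log B_{n,\lambda}(q,d)\ll_n\lambda^nd\,\log(q\lambda d)$.
\end{theorem}

For surfaces we deduce that, with an absolute constant $C$,
\begin{equation}\label{eq: surfaces intro}
q^{y/8}\le S(q,y)\le(qy)^{Cy}\qquad(y\ge16).
\end{equation}
Moreover, for each $q\ge44$, the function $S(q,y)$ is exponentially
bounded if and only if $N(q,G)$ is (Corollary \ref{coro: surfaces}). We do
not answer the question of de Jong and Katz for curves. For fixed $q$, the
logarithms of the two bounds in \eqref{eq: surfaces intro} therefore still
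differ by a factor of order $\log y$.

The reconstruction of a variety from a curve is a variant of the weak
Lefschetz theorem of M. Nori \cite{Nori}. We prove it by counting sections
according to their order of vanishing along the curve, as R. Hartshorne
does in \cite{Hartshorne}. Our version is uniform in the degree, and it
allows base points, wild ramification and curves in special position. None
of these can be excluded over a small field.

Section \ref{sec: prelim} fixes notation and collects auxiliary facts.
Theorem \ref{th: Bertini intro} is proved in Section \ref{sec: Bertini},
and the reconstruction is carried out in Section \ref{sec: Lefschetz}.
Section \ref{sec: estimates} contains the proof of Theorem
\ref{th: main intro} and its consequences for varieties of general type.

\section{Notation and auxiliary results}\label{sec: prelim}

We write tensor products of line bundles additively, and $K_X$ denotes the
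canonical bundle of a smooth variety $X$.

\subsection{Polarizations and Jacobians}\label{subsec: pairs}
Let $n\ge2$ and $\lambda\ge1$ be integers, and let $X$ be a smooth
projective variety of dimension $n$. A line bundle $L$ on $X$ is a
\emph{polarization of type $(n,\lambda)$} if:
\begin{enumerate}
\item $L$ is globally generated, and the morphism it defines is birational
onto its image;
\item $M:=K_X+(n+1)L$ is globally generated;
\item the numbers $d:=L^n$ and $b:=M\cdot L^{n-1}$ satisfy
$b\le\lambda d$.
\end{enumerate}
We call $d$ the \emph{degree} of the polarization.

Let $\bff:=(f_0,\dots,f_n)\in H^0(X,L)^{n+1}$. Given local coordinates
$x_1,\dots,x_n$ and a local generator $\ell$ of $L$, write
$f_i=\phi_i\ell$ and let $\phi$ be the column vector of the $\phi_i$. The
expressions
$$J(\bff):=\det\Big(\phi,\frac{\partial\phi}{\partial x_1},\dots,
\frac{\partial\phi}{\partial x_n}\Big)\,\ell^{n+1}\,
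dx_1\wedge\dots\wedge dx_n$$
glue to a section of $M$, which is multilinear in $\bff$. On the open set
$U_{\bff}:=\{J(\bff)\ne0\}$ the $f_i$ have no common zero, and
$$\pi_{\bff}:=(f_0:\dots:f_n):U_{\bff}\to\Pp^n$$
is \'etale. If $U_{\bff}$ is nonempty, $\deg\pi_{\bff}$ denotes the degree
of the induced extension of function fields. Since $\pi_{\bff}$ is
separated and \'etale, each geometric fiber has at most $\deg\pi_{\bff}$
points. We put $o:=(1:0:\dots:0)$ and let $t(\bff)$ be the number of
geometric points of $\pi_{\bff}^{-1}(o)$. These are the transversal common
zeros of $f_1,\dots,f_n$ at which $f_0\ne0$.

If $L$ is very ample, then (1) is clear, and (2) holds because the
sections $J(\bff)$ have no common zero. In this case the adjunction
formula gives $b=2g_X-2+2d$.

\subsection{Two lemmas on polynomial equations}
The first lemma is Tougeron's form of Newton's method \cite{Tougeron}.

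\begin{lemma}\label{lemma: Newton}
Let $A$ be a complete Noetherian local ring and $I\subset A$ a proper
ideal. Let $g$ be a vector of $m$ series in $A[[Y_1,\dots,Y_m]]$, with
Jacobian determinant $\delta$ at $Y=0$. If the entries of $g(0)$ lie in
$\delta^2I$, then $g$ has a zero with entries in $\delta I$.
\end{lemma}
\begin{proof}
Let $D$ be the Jacobian matrix at $0$ and $D^*$ its adjugate. Write
$g(0)=\delta^2g_0$, where $g_0$ has entries in $I$. There is a vector
$g_2$ of series of order at least $2$ such that
$$g(\delta Z)=\delta^2g_0+\delta DZ+\delta^2g_2(Z)
=\delta D\big(Z+D^*(g_0+g_2(Z))\big).$$
The map $Z\mapsto-D^*(g_0+g_2(Z))$ is an $I$--adic contraction of the set
of vectors with entries in $I$, so it has a fixed point.
\end{proof}

We apply this as follows. Let $A$ be a complete Noetherian local
$\cfq$--algebra and $P\in X(A)$. Local coordinates identify the points of
$X(A)$ having the same reduction as $P$ with the $n$--tuples $y$ of
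elements of the maximal ideal. We denote the point corresponding to $y$ by
$P+y$. A regular function $\phi$ then gives a series
$\phi(P+Y)\in A[[Y]]$ with linear part
$\sum_j\frac{\partial\phi}{\partial x_j}(P)Y_j$.

\begin{lemma}[\cite{DKSS}]\label{lemma: DKSS}
If $R\in\cfq[T_1,\dots,T_m]$ is nonzero, then
$$\sum_{\gamma\in\fq^m}\mult_\gamma R\le q^{m-1}\deg R.$$
\end{lemma}

\subsection{The number of curves}
We need \eqref{eq: curves} with its dependence on $q$. The result is not
new. We recall a cohomological proof of the kind used in \cite{AEKWZ}.

\begin{proposition}\label{prop: curves}
There is an absolute constant $C$ such that, for every $q$ and every
integer $G\ge3$,
$$q^{2G-1}\le N(q,G)\le(qG)^{CG}.$$
\end{proposition}
\begin{proof}
Weight each curve by the inverse of its number of $\fq$--automorphisms.
The hyperelliptic curves of genus $G$ have total weight $q^{2G-1}$
\cite{BG}, which gives the lower bound.

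By the trace formula \cite{Behrend} and Deligne's theorem \cite{Deligne},
the total weight of all curves of genus $g$ is at most
$\beta_gq^{3g-3}$, where $\beta_g$ is the sum of the Betti numbers of
$\mathcal M_g$. The compactification of \cite{DM} has a normal crossings
boundary over $\mathbb Z$, so $\beta_g$ can be computed over $\mathbb C$.
The rational cohomology of $\mathcal M_g$ injects into that of
$\mathcal M_{g,1}$. The latter space has an orbifold cell decomposition
whose cells arise from pairings of the sides of a polygon with at most
$12g-6$ sides \cite{HZ}. Hence $\beta_g\le(12g)^{6g}$. Finally, a curve of
genus $g\ge2$ has $O(g^4)$ automorphisms in any characteristic
\cite{Stichtenoth}.
\end{proof}

\section{On the existence of almost transversal sections}
\label{sec: Bertini}

In this section $X$ is a smooth projective variety over $\fq$, and $L$ is
a polarization defined over $\fq$, with invariants $d$ and $b$ as in
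Section \ref{subsec: pairs}. We construct a polynomial whose multiplicity
at $\bff$ controls $d-t(\bff)$.

Fix a basis $z_0,\dots,z_r$ of $H^0(X,L)$, and a spanning family
$m_0,\dots,m_k$ of $H^0(X,M)$ with $k\ge1$. For $0\le i\le n$, let
$T_i:=(T_{i0},\dots,T_{ir})$ be a group of variables and put
$F_i:=\sum_jT_{ij}z_j$. Write $\boldsymbol F:=(F_0,\dots,F_n)$ and
$\mathsf K:=\cfq(T_0,\dots,T_n)$.

A generic linear section of codimension $n$ of the image of $X$ in $\Pp^r$
is reduced, by Bertini's theorem. It lies in the open set over which
$X$ maps isomorphically to its image. Therefore $F_1,\dots,F_n$ have
exactly $d$ common zeros $P_1,\dots,P_d\in X(\overline{\mathsf K})$, and
these are transversal. They do not depend on $T_0$, so $F_0(P_i)\ne0$.
It follows that $J(\boldsymbol F)(P_i)\neq0$ for every $i$.

Let $\Lambda:=(\Lambda_0,\dots,\Lambda_k)$ be further variables, and
consider the subscheme
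$$\mathcal I:=\Big\{F_1=\dots=F_n=0,\ \sum_j\Lambda_jm_j=0\Big\}
\subset X\times(\Pp^r)^n\times\Pp^k.$$
As $L$ and $M$ are globally generated, $\mathcal I$ is a fiber product of
projective bundles over $X$, of codimension $n+1$. Its class is
$(L+h_1)\cdots(L+h_n)(M+h)$, where $h_1,\dots,h_n,h$ are the hyperplane
classes of the factors. Its push-forward to $(\Pp^r)^n\times\Pp^k$ is thus
an effective divisor of multidegree $(b,\dots,b,d)$. Let
$\Psi(T_1,\dots,T_n,\Lambda)$ be an equation of this divisor.

Push-forward commutes with the flat base change to $\overline{\mathsf K}$.
So, for any choice of trivializations of $M$ at the points $P_i$,
\begin{equation}\label{eq: Poisson}
\Psi=\alpha\prod_{i=1}^d\Big(\sum_j\Lambda_jm_j(P_i)\Big)
\quad\text{with }\alpha\in\overline{\mathsf K}\setminus\{0\}.
\end{equation}
Write $J(\boldsymbol F)=\sum_jJ_jm_j$, with each $J_j$ multilinear in
$T_0,\dots,T_n$, and define
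$$R:=\Psi(T_1,\dots,T_n,J_0,\dots,J_k).$$
By \eqref{eq: Poisson} we have $R=\alpha\prod_iJ(\boldsymbol F)(P_i)$.
Hence $R$ is a nonzero polynomial, and
\begin{equation}\label{eq: degree R}
\deg R=nb+(n+1)d.
\end{equation}

\begin{proposition}\label{prop: multiplicity}
Let $\bff\in H^0(X,L)^{n+1}$ have coordinate vector $\gamma$. Then
$$\mult_\gamma R\ge\tfrac12\big(d-t(\bff)\big).$$
\end{proposition}
\begin{proof}
The multiplicity at $\gamma$ defines a discrete valuation $v$ of
$\mathsf K$. Extend it, without rescaling, to a finite extension over
which all the $P_i$ are defined, and let $A$ be the completed valuation
ring. Since $X$ is projective, $P_i\in X(A)$. Near the reduction of each
$P_i$, choose local coordinates and a generator of $L$, and use them to
trivialize $M$.

Each linear factor in \eqref{eq: Poisson} now has coefficients in $A$, one
of which is a unit. The coefficients of $\Psi$, as a polynomial in
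$\Lambda$, lie in $A$. Gauss's lemma gives $v(\alpha)\ge0$, and therefore
$$v(R)\ge\sum_{i=1}^dv\big(J(\boldsymbol F)(P_i)\big).$$
All summands are nonnegative. It remains to show that at most $t(\bff)$ of
them are smaller than $1/2$.

Suppose that $P:=P_i$ gives such a summand. The differences $F_j-f_j$ and
$J(\boldsymbol F)-J(\bff)$ are combinations of sections with coefficients
of valuation at least $1$. In the notation of Section
\ref{subsec: pairs}, we deduce that
$$v\big(\phi_j(P)\big)\ge1\quad(1\le j\le n),\qquad
v\big(J(\bff)(P)\big)<\tfrac12.$$
Let $\delta$ be the Jacobian determinant of $\phi_1,\dots,\phi_n$ at $P$.
Expanding $J(\bff)$ along its first column shows that
$v\big(J(\bff)(P)-\phi_0(P)\delta\big)\ge1$, and so $v(\delta)<1/2$.

Apply Lemma \ref{lemma: Newton} with
$I:=\{u\in A:v(u)\ge1-2v(\delta)\}$. It gives a common zero $P':=P+y$ of
$f_1,\dots,f_n$, where the entries of $y$ have valuation at least
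$1-v(\delta)>1/2$. Then $v(J(\bff)(P'))<1/2$, and in particular
$J(\bff)(P')\ne0$. Thus the generic point of $\Spec A$ is sent by $P'$
into $\pi_{\bff}^{-1}(o)$, which is a finite reduced $\cfq$--scheme. It
follows that $P'$ is constant, and that $P$ reduces to one of the
$t(\bff)$ points of this scheme.

At each of these points $f_1,\dots,f_n$ meet transversally. By the
uniqueness in Hensel's lemma, at most one of $P_1,\dots,P_d$ reduces to
it. This proves the proposition.
\end{proof}

The next result contains Theorem \ref{th: Bertini intro}.

\begin{theorem}\label{th: Bertini}
The average of $t(\bff)$ over $\bff\in H^0(X,L)^{n+1}$ is at least
$$d-\frac{2\big(nb+(n+1)d\big)}{q}.$$
In particular, if $L$ has type $(n,\lambda)$ and $q\ge4(n\lambda+n+1)$,
then $t(\bff)\ge d/2$ for some $\bff$ defined over $\fq$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma: DKSS}, the average of $\mult_\gamma R$ is at most
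$(\deg R)/q$. Combine this with \eqref{eq: degree R} and Proposition
\ref{prop: multiplicity}.
\end{proof}

\section{On the reconstruction of a variety from a curve}
\label{sec: Lefschetz}

Fix $n$, $\lambda$ and an integer
\begin{equation}\label{eq: a}
a\ge16n(\lambda+1).
\end{equation}
Fix also a smooth complete intersection curve $\Gamma\subset\Pp^n$ through
$o$, defined by forms $H_1,\dots,H_{n-1}$ of degree $a$. It has degree
$a^{n-1}$, and its genus satisfies
$$2g_\Gamma-2=\big((n-1)a-n-1\big)a^{n-1}.$$
Until Theorem \ref{th: reconstruction} we work over $\cfq$.

A \emph{triple} $(X,L,\bff)$ consists of a smooth projective variety, a
polarization of type $(n,\lambda)$, and a tuple $\bff$ with $J(\bff)\ne0$.
The scheme $\pi_{\bff}^{-1}(\Gamma)\subset U_{\bff}$ is \'etale over
$\Gamma$. A \emph{branch} of the triple is the smooth projective model $C$
of one of its components. It comes with morphisms
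$$\nu:C\to X,\qquad\psi:C\to\Gamma\subset\Pp^n.$$
We put $e:=\deg\psi$ and $h:=\deg\psi^*\OO(1)=ea^{n-1}$, and we let $\rho$
be the divisor of $\nu^*J(\bff)$. The branch is called \emph{good} if
\begin{equation}\label{eq: good}
\deg\nu^*(L+M)\le2(\lambda+1)h.
\end{equation}
Since $L$ and $M$ are nef, both $\deg\nu^*L$ and $\deg\rho=\deg\nu^*M$ are
then at most $2(\lambda+1)h$.

We first show that small deformations of $\psi$ lift to $X$, even at base
points of $\bff$.

\begin{lemma}\label{lemma: lifting}
Let $C$ be a branch, let $\tau$ be a uniformizer at a point $P\in C$, and
let $w\ge2\ord_P\rho$. Put $A:=\cfq[[\tau,s_1,\dots,s_m]]$ and
$\mathfrak s:=(s_1,\dots,s_m)$. Suppose that $\tilde\psi\in\Pp^n(A)$ is
congruent to $\psi$ modulo $\tau^w\mathfrak s$. Then there is
$\tilde\nu\in X(A)$, congruent to $\nu$ modulo $\mathfrak s$, such that
$\pi_{\bff}\circ\tilde\nu=\tilde\psi$ on $\Spec A_{\mathfrak s}$.
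\end{lemma}
\begin{proof}
Let $\phi$ be a local expression of $\bff$ near $\nu(P)$. Write
$\phi(\nu)=\tau^\beta p$, where the vector $p\in\cfq[[\tau]]^{n+1}$ has a
unit entry. Then $p$ represents $\psi$, and $\tilde\psi$ is represented by
$p+\eta$ for some vector $\eta$ with entries in $\tau^w\mathfrak s$.
Consider the $n+1$ series
$$(1+Y_0)\,\phi(\nu+Y)-\tau^\beta(p+\eta)$$
in $Y_0$ and $Y=(Y_1,\dots,Y_n)$. Their Jacobian determinant $\delta$ at
the origin is the local expression of $\nu^*J(\bff)$. Their value
$-\tau^\beta\eta$ at the origin therefore has entries in
$\delta^2\mathfrak s$. By Lemma \ref{lemma: Newton} they have a zero
$(y_0,y)$ with entries in $\mathfrak s$. Take $\tilde\nu:=\nu+y$. It sends
$\mathfrak s$ to the generic point of $\nu(C)$, so it maps
$\Spec A_{\mathfrak s}$ into $U_{\bff}$, where it lifts $\tilde\psi$.
\end{proof}

\begin{lemma}\label{lemma: genus}
The genus $g_C$ of a good branch satisfies $3\le g_C\le na^ne$.
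\end{lemma}
\begin{proof}
Let $P\in C$, put $w:=2\ord_P\rho$, and let $y$ be a uniformizer of
$\Gamma$ at $\psi(P)$. The assignment $y\mapsto\psi^*y+\tau^ws$ defines a
point $\tilde\psi\in\Gamma(A)$, where $A:=\cfq[[\tau,s]]$. The lift
$\tilde\nu$ of Lemma \ref{lemma: lifting} maps $\Spec A_{\mathfrak s}$
into $\pi_{\bff}^{-1}(\Gamma)$, so it is a dominant morphism to $\nu(C)$.
Since $A$ is normal, it factors through the normalization $C$.

The resulting homomorphism $\widehat{\OO}_{C,P}\to A$ sends $\tau$ to
$\tau+us+\cdots$ for some $u\in\cfq[[\tau]]$, and it sends $\psi^*y$ to
$\psi^*y+\tau^ws$. Comparing the coefficients of $s$, we get
$$u\,\frac{d\psi^*y}{d\tau}=\tau^w.$$
So the different of $\psi$ is at most $2\rho$. The Riemann--Hurwitz
formula and \eqref{eq: a} give
$$2g_C-2\le e(n-1)a^n+4(\lambda+1)ea^{n-1}\le na^ne.$$
The lower bound holds because $g_C\ge g_\Gamma\ge3$.
\end{proof}

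Now let $(X,L,\bff)$ and $(X',L',\bff')$ be two triples. Suppose that a
good branch of the first and a good branch of the second are isomorphic
over $\Gamma$, and call both of them $C$. We mark with a prime the objects
attached to the second triple. Put
$$\iota:=(\nu,\nu',\psi):C\to X\times X'\times\Pp^n,\qquad
W:=2\rho+2\rho',$$
so that $\deg W\le8(\lambda+1)h$.

Let $\xi$ be the image of the generic point of $C$. It lies on the smooth
scheme $U_{\bff}\times_{\Pp^n}U_{\bff'}$. Let $\Y$ be the closure, in
$X\times X'\times\Pp^n$, of the component of this scheme which contains
$\xi$. The variety $\Y$ has dimension $n$, and its three projections are
\'etale at $\xi$. The ring $\OO_{\Y,\xi}$ is regular with residue field
$\cfq(C)$, and local expressions of $H_1,\dots,H_{n-1}$ form a regular
system of parameters.

\begin{lemma}\label{lemma: initial forms}
Let $\mathcal N$ be a line bundle on $\Y$, and let
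$\mathcal F^i\subset H^0(\Y,\mathcal N)$ be the subspace of sections of
order at least $i$ at $\xi$. Then $\mathcal F^i/\mathcal F^{i+1}$ embeds
in a direct sum of $\binom{i+n-2}{n-2}$ copies of
$$H^0\big(C,\ \iota^*\mathcal N-ia\,\psi^*\OO(1)+iW\big).$$
\end{lemma}
\begin{proof}
The initial form of degree $i$ of a section $u\in\mathcal F^i$ is
$\sum_{|\alpha|=i}u_\alpha H^\alpha$, where the $u_\alpha$ are rational
sections of $\iota^*\mathcal N-ia\,\psi^*\OO(1)$. We must show that, for
every $P\in C$, they have poles of order at most $iw$ at $P$, where
$w:=\ord_PW$.

Choose a linear form $x$ which does not vanish at $\psi(P)$, and use it to
trivialize $\OO(1)$. Trivialize $\mathcal N$ near $\iota(P)$. Complete the
functions $y_l:=H_l/x^a$, $1\le l\le n-1$, to local coordinates
$y_1,\dots,y_n$ of $\Pp^n$ at $\psi(P)$. Let
$A:=\cfq[[\tau,s_1,\dots,s_{n-1}]]$, and define $\tilde\psi\in\Pp^n(A)$ by
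$$y_l\mapsto\tau^ws_l\quad(1\le l\le n-1),\qquad y_n\mapsto\psi^*y_n.$$
Lemma \ref{lemma: lifting} provides lifts $\tilde\nu$ to $X$ and
$\tilde\nu'$ to $X'$. The morphism $(\tilde\nu,\tilde\nu',\tilde\psi)$
sends $\mathfrak s$ to $\xi$, and it maps $\Spec A_{\mathfrak s}$ into
$U_{\bff}\times_{\Pp^n}U_{\bff'}$. Since $A$ is a domain, it factors
through $\Y$.

Hence $u$ pulls back to an element of $A$. The part of degree $i$ in
$s_1,\dots,s_{n-1}$ of this element is
$\tau^{iw}\sum_{|\alpha|=i}u_\alpha s^\alpha$. We conclude that
$\tau^{iw}u_\alpha\in\cfq[[\tau]]$ for all $\alpha$.
\end{proof}

\begin{proposition}\label{prop: Lefschetz}
In the situation above, the following statements hold.
\begin{enumerate}
\item The degree of $\Y\to\Pp^n$ is smaller than $2e$.
\item The projections $\Y\to X$ and $\Y\to X'$ are birational.
\item No nonzero section of the pull-back to $\Y$ of $L$, or of $L+L'$,
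vanishes at $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $a_1:=a-8(\lambda+1)$. The line bundle on $C$ in Lemma
\ref{lemma: initial forms} has degree at most
\begin{equation}\label{eq: degree graded}
\deg\iota^*\mathcal N-ia_1h.
\end{equation}
Let $D$ be the degree of $\Y\to\Pp^n$. The direct image of $\OO_{\Y}$ is a
coherent sheaf of rank $D$ on $\Pp^n$. So, as $j\to\infty$,
$$h^0\big(\Y,\OO(j)\big)=D\,\frac{j^n}{n!}+O(j^{n-1}).$$
A line bundle of degree $m$ on $C$ has at most $\max(0,m+1)$ independent
sections. As $\bigcap_i\mathcal F^i=0$, Lemma \ref{lemma: initial forms}
gives
$$h^0\big(\Y,\OO(j)\big)\le\sum_{0\le i\le j/a_1}\binom{i+n-2}{n-2}
\big((j-ia_1)h+1\big)=\frac{h}{a_1^{n-1}}\,\frac{j^n}{n!}+O(j^{n-1}).$$
Thus $D\le e(a/a_1)^{n-1}$. By \eqref{eq: a},
$$(a_1/a)^{n-1}\ge\Big(1-\frac1{2n}\Big)^{n-1}>\frac12,$$
and (1) follows.

The fiber of $\pi_{\bff}$ over a general point of $\Gamma$ has at least
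$e$ points, so $\deg\pi_{\bff}\ge e$. The degree $D/\deg\pi_{\bff}$ of
$\Y\to X$ is therefore smaller than $2$. The same holds for $X'$, which
proves (2).

For the bundles in (3) we have
$\deg\iota^*\mathcal N\le4(\lambda+1)h<a_1h$. So \eqref{eq: degree graded}
is negative for all $i\ge1$, and $\mathcal F^1=0$.
\end{proof}

We may take the two triples to be equal, in which case $\Y$ is the closure
of the graph of $\pi_{\bff}$. Thus every good branch satisfies
\begin{equation}\label{eq: main branch}
\deg\pi_{\bff}<2e,
\end{equation}
and no nonzero section of $L$ vanishes identically on it.

\begin{proposition}\label{prop: good branch}
Let $(X,L,\bff)$ be a triple with $t(\bff)\ge d/2$, where $d:=L^n$. Then
it has exactly one good branch. For this branch, $e\le d$ and
$\deg\nu^*L\le a^{n-1}d$.
\end{proposition}
\begin{proof}
We define effective cycles $\Sigma_0:=X,\Sigma_1,\dots,\Sigma_{n-1}$. The
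cycle $\Sigma_l$ is obtained by intersecting $\Sigma_{l-1}$ with the
divisor of $H_l(\bff)\in H^0(X,aL)$, and then deleting the components
which do not meet $U_{\bff}$. These intersections are proper, because
$\pi_{\bff}$ is \'etale and $H_1,\dots,H_{n-1}$ is a regular sequence. The
image of each branch is a component of $\Sigma_{n-1}$.

If $\mathcal N$ is a nef line bundle on $X$, then
$$\mathcal N\cdot L^{n-1-l}\cdot\Sigma_l\le
a\,\mathcal N\cdot L^{n-l}\cdot\Sigma_{l-1}.$$
Consequently, summing over all branches,
\begin{equation}\label{eq: Bezout}
\sum_C\deg\nu^*\mathcal N\le a^{n-1}\,\mathcal N\cdot L^{n-1}.
\end{equation}
On the other hand, every point of $\pi_{\bff}^{-1}(o)$ lies on a branch,
and a branch contains at most $e$ of them. Hence $\sum_Ce\ge d/2$. Taking
$\mathcal N:=L+M$ in \eqref{eq: Bezout}, we obtain
$$\sum_C\deg\nu^*(L+M)\le a^{n-1}(\lambda+1)d\le2(\lambda+1)\sum_Ch.$$
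So some branch satisfies \eqref{eq: good}. It is unique by
\eqref{eq: main branch}, since $\sum_Ce\le\deg\pi_{\bff}$.

Finally, $\psi$ is defined by sections of $\nu^*L$. Hence
$ea^{n-1}=h\le\deg\nu^*L$, and this is at most $a^{n-1}d$ by
\eqref{eq: Bezout}.
\end{proof}

\begin{theorem}\label{th: reconstruction}
Let $\Gamma$ be defined over a finite field $k$, and let $(X,L,\bff)$ be a
triple defined over $k$ with $t(\bff)\ge L^n/2$. Then its good branch
$\psi:C\to\Gamma$ is defined over $k$, and $3\le g_C\le na^nL^n$. The
$k$--isomorphism class of the cover $\psi$ determines the isomorphism
class of the field extension $k(X)/k(\Pp^n)$ given by $\bff$.
\end{theorem}
\begin{proof}
The Galois group of $k$ permutes the branches and preserves
\eqref{eq: good}. So it fixes the unique good branch, which is therefore
defined over $k$. The bounds for $g_C$ follow from Lemma
\ref{lemma: genus} and Proposition \ref{prop: good branch}.

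If the good branches of two such triples are $k$--isomorphic over
$\Gamma$, then $\xi$ and $\Y$ are Galois stable. Hence $\Y$ is defined
over $k$. Proposition \ref{prop: Lefschetz}(2) gives isomorphisms
$k(X)\simeq k(\Y)\simeq k(X')$ over $k(\Pp^n)$.
\end{proof}

\section{Estimates on the number of varieties}\label{sec: estimates}

Let $Q$ and $c$ be as in Theorem \ref{th: main intro}. We begin by
choosing $\Gamma$ over $\fQ$. Let $a$ be one of the integers
$16n(\lambda+1)$ and $16n(\lambda+1)+1$ which is prime to $q$. Since
$Q>n$, there are distinct nonzero elements
$\theta_1,\dots,\theta_{n-1}\in\fQ$. Consider the forms
$$Z_{l+1}^a-Z_0^a-\theta_lZ_1^a\qquad(1\le l\le n-1).$$
Any $n-1$ columns of their coefficient matrix are linearly independent. So
at most one coordinate vanishes at a common zero in $\Pp^n$, and the
Jacobian matrix has rank $n-1$ there. These forms thus define a smooth
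complete intersection curve, which contains the point $(1:0:1:\dots:1)$.
A linear change of coordinates over $\fQ$ moves this point to $o$, and we
let $\Gamma$ be the resulting curve. Note that $na^n\le c$.

\begin{lemma}\label{lemma: morphisms}
Let $G\ge1$ be an integer and $C$ a curve over $\fQ$ of genus at most $G$.
There are at most $Q^{(2n+6)G}$ morphisms $\psi:C\to\Pp^n$ over $\fQ$ with
$\deg\psi^*\OO(1)\le G$.
\end{lemma}
\begin{proof}
Such a morphism is given by a line bundle of degree between $0$ and $G$,
together with $n+1$ of its sections. By Weil's theorem there are at most
$(1+\sqrt Q)^{2G}\le Q^{3G}$ line bundles of each degree. Each of them has
at most $Q^{G+1}$ sections. The number in question is therefore at most
$$(G+1)\,Q^{3G}\,Q^{(n+1)(G+1)}\le Q^{(2n+6)G}.\qedhere$$
\end{proof}

\begin{theorem}\label{th: main}
For every prime power $q$ and all integers $n\ge2$ and $\lambda,d\ge1$,
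\begin{equation}\label{eq: main}
B_{n,\lambda}(q,d)\le Q^{(4n+13)cd}\,N(Q,cd).
\end{equation}
In particular, $\log B_{n,\lambda}(q,d)\ll_n\lambda^nd\,\log(q\lambda d)$.
\end{theorem}
\begin{proof}
Put $G:=cd$. In each birational class to be counted, choose a variety $X$
over $\fq$ with a polarization $L$ of type $(n,\lambda)$, defined over
$\fq$, such that $L^n\le d$. By Theorem \ref{th: Bertini} we may choose
$\bff$ over $\fQ$ with $t(\bff)\ge L^n/2$. Let $\psi:C\to\Gamma$ be its
good branch.

The Frobenius automorphism of $\fQ/\fq$ acts on $H^0(X,L)\otimes\fQ$ and
on $\fQ(X)=\fq(X)\otimes\fQ$. We denote both actions by $\sigma$, so that
$\fq(X)$ is the fixed field of $\sigma$. No nonzero section of $L$
vanishes identically on $C$. Hence $\sigma\bff$ defines a second morphism
$\psi^\dagger:C\to\Pp^n$.

We attach to $X$ the $\fQ$--isomorphism class of $(C,\psi,\psi^\dagger)$.
By Theorem \ref{th: reconstruction} we have $3\le g_C\le G$. Both
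morphisms have degree at most $\deg\nu^*L\le G$. By Lemma
\ref{lemma: morphisms}, at most $Q^{(4n+12)G}N(Q,G)$ such classes occur.

Suppose that $X$ and $X'$ give the same class. As in Theorem
\ref{th: reconstruction}, the variety $\Y$ identifies $\fQ(X')$ with
$\fQ(X)$, in such a way that $f_i'/f_0'=f_i/f_0$ for $1\le i\le n$. The
section
$$\sigma f_i\otimes\sigma'f_0'-\sigma f_0\otimes\sigma'f_i'$$
of $L+L'$ on $\Y$ vanishes at $\xi$, because $\sigma\bff$ and
$\sigma'\bff'$ define the same morphism $\psi^\dagger$. By Proposition
\ref{prop: Lefschetz}(3) it is zero. So the automorphisms $\sigma$ and
$\sigma'$ of $\fQ(X)$ agree on the subfield
$\fQ(\Pp^n)=\fQ(f_1/f_0,\dots,f_n/f_0)$.

It follows that $\sigma^{-1}\sigma'$ is an automorphism of the extension
$\fQ(X)/\fQ(\Pp^n)$. By \eqref{eq: main branch}, this extension has degree
smaller than $2e\le2d$. For fixed $X$ there are thus at most $2d$
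possibilities for $\sigma'$, and hence for its fixed field $\fq(X')$.
Since $2d\le Q^G$, we obtain \eqref{eq: main}.

The last assertion follows from Proposition \ref{prop: curves}, because
$c\ll_n\lambda^n$ and $Q\le4(n\lambda+n+1)q$.
\end{proof}

A smooth hypersurface of degree $d\ge2$ has $b/d=d-1$. In that case
$\lambda^nd$ has the same order as the number of coefficients of its
equation, and Theorem \ref{th: main} gives nothing new. For bounded
$\lambda$, the theorem replaces the exponent $d^{n+1}$ obtained by
projection with $d$, apart from the logarithm already present in
\eqref{eq: curves}.

\subsection{Varieties of general type}
By a minimal surface of general type over $\fq$ we mean a smooth
projective surface whose canonical bundle is nef and big. For $m\ge3$, let
$V_{n,m}(q,v)$ be the number of isomorphism classes of smooth projective
varieties $X$ over $\fq$ of dimension $n$ such that $mK_X$ is very ample
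and $K_X^n\le v$.

\begin{lemma}\label{lemma: products}
We have
$$V_{n,m}(q,v)\ge N\Big(q,1+\frac{v}{2^nn!}\Big),\qquad
S(q,y)\ge N\Big(q,1+\frac y8\Big).$$
\end{lemma}
\begin{proof}
Fix a curve $C_0$ of genus $2$ over $\fq$. For a curve $C$ of genus
$g\ge3$, put $X:=C\times C_0^{n-1}$. Then $mK_X$ is very ample and
$K_X^n=2^nn!\,(g-1)$. Every morphism from $C_0$ to a curve of genus at
least $3$ is constant. So an isomorphism between two such products induces
an isomorphism between their first factors. This proves the first
inequality, and the case $n=2$ gives the second.
\end{proof}

\begin{corollary}\label{coro: surfaces}
There is an absolute constant $C$ with the following property. Let $Q$ be
the least power of $q$ with $Q\ge44$, and let $y\ge16$ be an integer. Then
\begin{equation}\label{eq: sandwich}
N\Big(q,1+\frac y8\Big)\le S(q,y)\le q^{Cy}\,N(Q,Cy),
\end{equation}
and
$$q^{y/8}\le S(q,y)\le(qy)^{Cy}.$$
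In particular, $\log S(q,y)\asymp y\log q$ uniformly for $q\ge y$. For a
fixed $q\ge44$, the function $S(q,y)$ is exponentially bounded in $y$ if
and only if $N(q,G)$ is exponentially bounded in $G$.
\end{corollary}
\begin{proof}
Let $X$ be a minimal surface of general type. T. Ekedahl \cite{Ekedahl}
proved that, in every characteristic and for every $m\ge5$, the system
$|mK_X|$ has no base points and defines a morphism which is birational
onto its image. For $L:=5K_X$ we have $M=16K_X$, $d=25K_X^2$ and
$b=80K_X^2$. So $L$ is a polarization of type $(2,4)$.

A birational map between two such surfaces is an isomorphism. Therefore
$S(q,y)\le B_{2,4}(q,25y)$. Since $Q\le44q\le q^7$, Theorem \ref{th: main}
and Lemma \ref{lemma: products} give \eqref{eq: sandwich}. The other
assertions follow from \eqref{eq: sandwich} and Proposition
\ref{prop: curves}.
\end{proof}

\begin{corollary}\label{coro: higher dimension}
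For $n\ge2$, $m\ge3$ and every integer $v\ge2^{n+1}n!$,
$$v\log q\ll_n\log V_{n,m}(q,v)\ll_{n,m}v\log(qv).$$
Moreover, the following statements are equivalent:
\begin{enumerate}
\item for every $q$, one has $\log N(q,G)\ll_qG$;
\item for all $n$, $\lambda$ and $q$, one has
$\log B_{n,\lambda}(q,d)\ll_{n,\lambda,q}d$;
\item there are $n\ge2$ and $m\ge3$ such that, for every $q$, one has
$\log V_{n,m}(q,v)\ll_qv$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $L:=mK_X$ is very ample, then $b=(n+1+1/m)d$, so $L$ has type
$(n,n+2)$. Such a variety is determined by its canonical ring, which is a
birational invariant of smooth projective varieties. Hence
\begin{equation}\label{eq: V and B}
V_{n,m}(q,v)\le B_{n,n+2}(q,m^nv).
\end{equation}
The estimates now follow from Theorem \ref{th: main}, Lemma
\ref{lemma: products} and Proposition \ref{prop: curves}. Finally, (1)
implies (2) by \eqref{eq: main}, (2) implies (3) by \eqref{eq: V and B},
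and (3) implies (1) by Lemma \ref{lemma: products}.
\end{proof}

Statement (1) is an affirmative answer to the question of de Jong and
Katz. By Lemma \ref{lemma: products}, the upper bounds of Corollaries
\ref{coro: surfaces} and \ref{coro: higher dimension} cannot be lowered in
order of magnitude, for fixed $q$, without lowering the upper bound in
\eqref{eq: curves}. Conversely, \eqref{eq: main} carries any improvement
of \eqref{eq: curves} that holds for all $q$ over to every dimension.

\begin{thebibliography}{99}

\bibitem{AEKWZ}
J.~D. Achter, D. Erman, K.~S. Kedlaya, M.~M. Wood and D. Zureick-Brown,
\emph{A heuristic for the distribution of point counts for random curves
over a finite field}, Philos. Trans. Roy. Soc. A \textbf{373} (2015),
20140310.

\bibitem{Ballico}
E. Ballico, \emph{An effective Bertini theorem over finite fields}, Adv.
Geom. \textbf{3} (2003), 361--363.

\bibitem{Behrend}
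K. Behrend, \emph{The Lefschetz trace formula for algebraic stacks},
Invent. Math. \textbf{112} (1993), 127--149.

\bibitem{BG}
B.~W. Brock and A. Granville, \emph{More points than expected on curves
over finite field extensions}, Finite Fields Appl. \textbf{7} (2001),
70--91.

\bibitem{Catanese}
F. Catanese, \emph{Chow varieties, Hilbert schemes and moduli spaces of
surfaces of general type}, J. Algebraic Geom. \textbf{1} (1992), 561--595.

\bibitem{dJK}
A.~J. de Jong and N.~M. Katz, \emph{Counting the number of curves over a
finite field}, unpublished note.

\bibitem{Deligne}
P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem{DM}
P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves
of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{DKSS}
Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the
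method of multiplicities, with applications to Kakeya sets and mergers},
SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{Ekedahl}
T. Ekedahl, \emph{Canonical models of surfaces of general type in positive
characteristic}, Publ. Math. IH\'ES \textbf{67} (1988), 97--144.

\bibitem{HZ}
J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space
of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{Hartshorne}
R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann.
of Math. (2) \textbf{88} (1968), 403--450.

\bibitem{LT}
M. Lipnowski and J. Tsimerman, \emph{How large is $A_g(\mathbb F_q)$?},
Duke Math. J. \textbf{167} (2018), 3403--3453.

\bibitem{MPP}
G. Matera, M. P\'erez and M. Privitelli, \emph{Explicit estimates for the
number of rational points of singular complete intersections over a finite
field}, J. Number Theory \textbf{158} (2016), 54--72.

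\bibitem{Nori}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{SG}
A. Salehi Golsefidy, \emph{Counting lattices in simple Lie groups: the
positive characteristic case}, Duke Math. J. \textbf{161} (2012),
431--481.

\bibitem{Stichtenoth}
H. Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen
Funktionenk\"orpers von Primzahlcharakteristik. I}, Arch. Math. (Basel)
\textbf{24} (1973), 527--544.

\bibitem{Tougeron}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer,
Berlin, 1972.

\end{thebibliography}
\end{document}
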